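\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\uv}{\underline{v}}
\newcommand{\up}{\underline{\pi}_s}
\newcommand{\Pset}{\mathbf{\Pi}}

\title{Lemonade in Every Equilibrium:\\ Unique Implementation and Adverse Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller makes a take-it-or-leave-it offer to a buyer whose value may be correlated with her cost. Kartik and Zhong (2026) show that each feasible and individually rational payoff pair arises in some equilibrium of some information structure. I replace ``some equilibrium'' by ``every equilibrium.'' Any such pair that gives the seller more than her reservation payoff is the unique perfect Bayesian equilibrium payoff of an information structure. With high probability, that structure tells the parties almost nothing. The range is sharp: at most one pair that holds the seller to her reservation payoff is uniquely implementable.
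\end{abstract}

\section{Introduction}

\paragraph{Motivation.}
How much can information do for a buyer when the seller sets the price? Kartik and Zhong (2026), henceforth KZ, give a striking answer. As information varies, equilibrium payoffs fill the whole triangle cut out by feasibility and individual rationality. In many environments the buyer can take all the surplus.

That answer relies on choosing the equilibrium as well as the information. The buyer's best outcome is sustained by pessimistic beliefs after high prices. The information structure used to prove KZ's theorem also has an equilibrium in which the seller takes everything. KZ do obtain unique implementation, but only on the smaller triangle that can be reached with an uninformed seller. It is natural to suspect that the smaller triangle is all that a designer can guarantee. This paper shows that it is not.

\paragraph{Summary of results.}
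Let $v$ be Buyer's value, $\uv$ its minimum, and $c\le v$ Seller's cost. The surplus is $S=\E[v-c]$. Seller's reservation payoff is $\up=\max\{\uv-\E[c],0\}$. In Figure \ref{fig}, KZ's Theorem 1 says that $AFG$ is the set of payoffs that arise in some equilibrium. Their Theorem 2 uniquely implements the points strictly above $DE$, whose height $\up^{us}$ is the lowest profit of an uninformed Seller.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\fill[blue!12] (0,2)--(2,2)--(3.4,0.6)--(0,0.6)--cycle;
\fill[blue!40] (0,4)--(2,2)--(0,2)--cycle;
\draw[->] (0,0)--(4.6,0) node[right]{$\pi_b$};
\draw[->] (0,0)--(0,4.5) node[above]{$\pi_s$};
\draw (0,4)--(3.4,0.6); \draw (0,2)--(2,2);
\draw[dashed,thick] (0,0.6)--(3.4,0.6);
\node[left] at (0,4){$A$}; \node[left] at (0,2){$D$}; \node[left] at (0,0.6){$F$};
\node[right] at (2,2.1){$E$}; \node[right] at (3.4,0.7){$G$};
\node at (0.65,2.5){\small KZ}; \node at (1.3,1.25){\small this paper};
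\end{tikzpicture}
\caption{Uniquely implementable payoffs}\label{fig}
\end{figure}

Theorem \ref{thm:main} uniquely implements every point strictly above $FG$. The implementation is exact, it includes the edges $AF$ and $AG$, and it needs no assumption beyond KZ's. The theorem also shows that no point of $FG$ is uniquely implementable, except possibly one endpoint. Theorem \ref{thm:grid} gives the counterpart for sequential equilibrium on finite price grids.

For example, let $v$ be uniform on $[0,1]$ and $c=0$. With an uninformed Seller, Buyer can get only about $0.30$ of the surplus $0.5$ (Roesler and Szentes, 2017). Theorem \ref{thm:main} gives him any amount below $0.5$, in every equilibrium. In this example a point of the triangle is uniquely implementable if and only if $\pi_s>0$.

Very little information is needed. With probability close to one, the two parties' signals together leave the prior almost unchanged. Yet with no information at all, Seller takes the entire surplus.

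\paragraph{Related literature.}
Besides KZ, the closest work is Makris and Renou (2023), who obtain the large triangle for monopoly pricing, also with a selected equilibrium. Bergemann, Brooks, and Morris (2015) study a fully informed Buyer, and Roesler and Szentes (2017) an uninformed Seller. Du (2018) finds a typically positive profit guarantee for an uninformed Seller. My results imply that a Seller who may be informed has no guarantee above $\up$, even if she picks the equilibrium.

When the terms of trade are fixed, Carroll (2016) bounds the harm that information can do to the best equilibrium. Here Seller chooses the terms, and if $\uv\le\E[c]$, all equilibria can have arbitrarily little surplus. Durvasula and Roughgarden (2026) bound the surplus in the worst sequential equilibrium in terms of the probability of Seller's most pessimistic signal. In their introductory example with a rare such signal, good equilibria coexist with bad ones.

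Unique implementation through information has been studied in simultaneous-move games by Mathevet, Perego, and Taneva (2020) and Morris, Oyama, and Takahashi (2024). That rare types can determine play is familiar from Fudenberg, Kreps, and Levine (1988), Rubinstein (1989), and Kajii and Morris (1997). The structure theorem of Weinstein and Yildiz (2007) has a similar flavor, but it perturbs belief hierarchies and needs states in which each action is dominant. Here the distribution of values and costs is fixed. My proof borrows two tools: the isoprofit distributions of Bergemann, Brooks, and Morris (2015) and KZ, and the single-crossing argument by which Cho and Kreps (1987) eliminate pooling. Unlike theirs, my argument needs no forward-induction refinement.

Section \ref{sec:model} gives the model, Section \ref{sec:results} the main results, and Section \ref{sec:discussion} extensions and limits. Proofs of the theorems and propositions are in the appendices.

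\section{Model}\label{sec:model}

\subsection{Primitives}
The pair $(v,c)$ has a distribution $\mu$ with compact support in $\R^2$. On the support, $v$ has minimum $\uv$ and maximum $\bar v>\uv$, and $c\le v$. Assume $S\equiv\E[v-c]>0$. This covers both KZ's baseline model, in which $c$ is a function of $v$, and their two-dimensional extension.

An \emph{information structure} is a joint distribution of $(v,c)$ and private signals $t_s$ and $t_b$ in Polish spaces, with marginal $\mu$ on $(v,c)$. It is \emph{finite} or \emph{countable} if the signal spaces are. Seller (she) sees $t_s$ and posts $p\in\R$. Buyer (he) sees $t_b$ and $p$, and accepts or rejects. Trade gives him $v-p$ and her $p-c$. Otherwise both get zero.

\subsection{Strategies and Equilibria}
Strategies are measurable and may be mixed. In a \emph{weak perfect Bayesian equilibrium} (wPBE), Seller maximizes her ex-ante payoff and Buyer best responds to his belief at every $(p,t_b)$. His beliefs are distributions on the support of $\mu$ that form a version of the conditional distribution of $(v,c)$ given $(p,t_b)$.

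A wPBE lets Buyer believe after a deviation that $v=\uv$, even if his own signal has revealed that $v=\bar v$. The following definition rules out such beliefs.

\begin{definition}\label{def:eq}
An \emph{equilibrium} is a wPBE in which, after every price, Buyer's posterior mean of $v$ lies between the essential infimum and the essential supremum of $\E[v\mid t_s,t_b]$ conditional on $t_b$.
\end{definition}

Thus a price cannot convey more extreme news than Seller's signal could. This is a weak form of Fudenberg and Tirole's (1991) ``no signaling what you don't know.'' In finite games, every sequential equilibrium (Kreps and Wilson, 1982) satisfies it. A weaker solution concept makes a uniqueness result stronger. The equilibria that I exhibit also have simple beliefs: whenever the belief matters, Buyer attributes a deviation to one fixed Seller type.

\subsection{Uniquely Implementable Payoffs}
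Write $(\pi_b,\pi_s)$ for ex-ante payoffs. KZ's Theorem 1, with their Section 4.1, states that the set of wPBE payoffs across all information structures is
\[
\Pset=\{(\pi_b,\pi_s):\ \pi_b\ge0,\ \ \pi_s\ge\up,\ \ \pi_b+\pi_s\le S\}.
\]
Its vertices are $A=(0,S)$, $F=(0,\up)$, and $G=(S-\up,\up)$.

An information structure \emph{uniquely implements} a payoff pair if it has an equilibrium and all its equilibria yield that pair. It is \emph{$\varepsilon$-uninformative} if, with probability at least $1-\varepsilon$, the distribution of $(v,c)$ given both signals is within $\varepsilon$ of $\mu$ in total variation.

\section{Main Results}\label{sec:results}

\subsection{Unrestricted Prices}

\begin{theorem}\label{thm:main}
Let $(\pi_b,\pi_s)\in\Pset$.
\begin{enumerate}
\item If $\pi_s>\up$, then for every $\varepsilon>0$ the pair is uniquely implemented by a countable, $\varepsilon$-uninformative information structure. The structure can be taken finite if $\pi_b+\pi_s<S$.
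\item If $\pi_s=\up$ and the pair is uniquely implementable, then either $\uv>\E[c]$ and the pair is $G$, or $\uv<\E[c]$ and the pair is $F$.
\end{enumerate}
\end{theorem}
\begin{proof}See Appendix \ref{app:main}.\end{proof}

Public randomization preserves uniqueness, and $A$ results from no information. So the task in part 1 is to get close to $F$ along the edge $AF$, and close to $G$ along the edge $AG$.

Here is the idea. Fix a low price $w$, and a price $x$ just below $\E[v]$. Seller is almost always a main type $M$ who knows next to nothing. There are also two rare types, a lemon $L$ and a high type $H$. One Buyer type, the \emph{doubter}, does not know which of the three he faces. His value is about $x$ against $M$, is $w$ against $L$, and exceeds $x$ against $H$. All other Buyer types know their expected value, so their behavior does not depend on beliefs.

These other buyers shape Seller's incentives. Type $H$ mostly meets buyers with value $x$, so she posts about $x$ whatever the doubter does. Type $L$ meets an isoprofit distribution of buyers. She is therefore nearly indifferent over a wide range of prices, and goes wherever the doubter is most profitable. Type $M$ sometimes meets a buyer with value $\E[v]$, which makes her keener on high prices than $L$ is.

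Suppose $M$ sells to the doubter at a price above $w$ and well below $x$. Then $L$ strictly prefers that price to any price near $x$. But $H$ is still posting near $x$, so Bayes' rule forces the doubter to accept such a price, and $M$ deviates to it. Suppose instead that $M$ sells to the doubter near $x$. Then $L$ follows her, and there are enough lemons to make the doubter refuse. So $M$ has two options left. She can sell to everyone at $w$, or give up on the doubter and post $\E[v]$. A small change in her customers decides between them, and gives payoffs near $G$ or near $F$.

This wastes a little surplus, because the doubter rejects $L$ and $H$. A second construction reaches the efficient frontier exactly. In it, $H$ posts $w$ along with everyone else, and moves to $x$ only if $L$ abandons $w$.

\begin{remark}
Some restriction like Definition \ref{def:eq} is necessary. Suppose $c\le\uv$ always. Under any information structure, pooling at $\uv$ is a wPBE, supported by the belief that $v=\uv$ after other prices. So no pair other than $G$ can be the unique wPBE payoff.
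\end{remark}

\subsection{Price Grids and Sequential Equilibrium}
As in KZ, a \emph{grid of size $\Delta$} is a finite set of prices with minimum at most $\uv$, maximum at least $\bar v$, and gaps at most $\Delta$. A grid and a finite information structure define a finite game. In it Nature draws the signals, and trade yields the conditional expected payoffs.

\begin{theorem}\label{thm:grid}
For every $\varepsilon>0$ there is $\Delta>0$ with the following property. For each $\pi\in\Pset$ there is a finite information structure such that, on every grid of size $\Delta$, every sequential equilibrium has payoffs within $\varepsilon$ of $\pi$.
\end{theorem}
\begin{proof}See Appendix \ref{app:grid}.\end{proof}

KZ's Theorem 1$^*$ approximates each $\pi$ by some sequential equilibrium, using one information structure for all targets. Here the structure must depend on the target, but it does not depend on the grid, and the conclusion covers all sequential equilibria. So no refinement of sequential equilibrium that guarantees existence can shrink the triangle.

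\section{Discussion}\label{sec:discussion}

\subsection{The Remaining Vertex}
Theorem \ref{thm:main} decides every payoff pair but at most one. The status of that vertex depends on the environment, and I do not have a general criterion for it.

It is sometimes uniquely implementable. Let Buyer be fully informed and Seller uninformed. If $v$ is uniform on $[2,3]$ and $c=0$, the only optimal price is $2$, which gives $G$. If $v$ is uniform on $[0,1]$ and $c=(3v-1)/2$, every price below $1$ loses money, which gives $F$.

It is not uniquely implementable when $\uv\le\E[c]$ and $\max c<\E[v]$. Take an equilibrium with $\pi_s=0$ and a price $p\in(\max c,\E[v])$. Let every Seller type post $p$, let Buyer best respond at $p$ using only his own signal, and change nothing at other prices. No type can profit from another price, and none loses at $p$. This is therefore an equilibrium. It has positive profit, because $\E[v\mid t_b]>p$ with positive probability. In these environments, and also when $\uv=\E[c]$, the uniquely implementable set is exactly $\{(\pi_b,\pi_s)\in\Pset:\pi_s>0\}$.

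\subsection{Negative Trading Surplus}
Now drop the assumptions $c\le v$ and $S>0$. Continue to write $\Pset$ for the set of all wPBE payoffs. It need not be a triangle; KZ's Proposition 1 describes it when $c$ is a function of $v$. Let $\underline c$ be the minimum cost.

\begin{condition}\label{cond}
Some $(v_0,c_0)$ in the support of $\mu$ satisfies $\max\{v_0,c_0\}\le\max\{\uv,\underline c\}$.
\end{condition}

The condition holds if trade is efficient at the lowest value. It also holds if cost is a nondecreasing function of value, as under adverse selection or a constant cost.

\begin{proposition}\label{prop:neg}
Under Condition \ref{cond}, every interior point of $\Pset$ is uniquely implemented by a finite information structure.
\end{proposition}
\begin{proof}See Appendix \ref{app:neg}.\end{proof}

I do not know whether Condition \ref{cond} can be removed. Note also that all results here concern posted prices. I make no uniqueness claim for a Seller who can propose arbitrary mechanisms.

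\appendix
\numberwithin{equation}{section}
\numberwithin{lemma}{section}
\numberwithin{proposition}{section}
\bigskip
\noindent{\Large\textbf{Appendices}}

\section{Two Constructions}\label{app:con}

\subsection{Preliminaries}
Write $y\equiv\E[v]$ and fix numbers
\[
\max\{\uv,\E[c]\}<w_0<w<q<y.
\]
The event $\{v<w_0,\ c<w_0\}$ has positive probability because $c\le v$. Let $\mu_-$ be $\mu$ conditioned on it. For $z\in[w_0,y]$, let $\mu_z$ be the mixture of $\mu$ and $\mu_-$ with mean value $z$, and let $\gamma(z)$ be its mean cost. Then $\gamma$ is affine, $\gamma(y)=\E[c]$, and $\gamma<w_0$. So there are $m_0,m_1,K>0$, independent of $q$, such that for all $p,z\in[w_0,y]$,
\begin{equation}\label{eq:basic}
m_0\le p-\gamma(z)\le m_1,\qquad \mu_z\le\bigl(1+K(y-z)\bigr)\mu.
\end{equation}
In particular, at prices of at least $w_0$, acceptance always benefits Seller.

\paragraph{Cells.}
I describe an information structure by a countable list of \emph{cells}. Cell $(i,j)$ has a Seller type $i$, a Buyer type $j$, a weight $\omega_{ij}$, and a value $v_{ij}\in[w_0,y]$. Put
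\[
\Lambda=\sum_{i,j}\omega_{ij}\bigl(1+K(y-v_{ij})\bigr).
\]
The signals are $(i,j)$ with probability $\omega_{ij}/\Lambda$, and then $(v,c)$ has distribution $\mu_{v_{ij}}$. By \eqref{eq:basic}, these pieces add up to at most $\mu$. The remainder, called the \emph{residual}, is publicly announced. It has unique equilibrium payoffs, just as under no information: Seller takes its surplus if that is positive, and Buyer gets zero.

By Definition \ref{def:eq}, type $j$ accepts every price below all his cell values and rejects every price above all of them. A \emph{$z$-buyer} is a Buyer type whose cells all have value $z$. There is at most one such type for each $z$, and he may meet several Seller types.

In equilibrium, each type's price distribution $\sigma_i$ is concentrated on her optimal prices. Say that $i$ \emph{avoids} $B$ if $\sigma_i(B)=0$, and that she \emph{secures} $u$ if her payoff is at least $u$ in every equilibrium. For a Borel set $B$ of prices, let
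\[
\Sigma_j(B)=\sum_i\omega_{ij}\int_B(v_{ij}-p)\,\sigma_i(dp).
\]
By Bayes' rule, this is the integral of $j$'s posterior mean minus the price over the offers he receives in $B$. Hence:
\begin{itemize}
\item[(B1)] If $\Sigma_j(B)>0$, then $j$ accepts some price in $B$ for sure.
\item[(B2)] If $j$ accepts each price in $B$ with positive probability, then $\Sigma_j(B)\ge0$.
\end{itemize}
By (B2), $j$ almost surely rejects offers in a set that is used only by types whose value to him is below the price.

\paragraph{Conventions.}
The parameter $\delta>0$ is always taken small enough given $w_0,w,q$. Constants in $O(\cdot)$ depend only on these and on $\mu$. The price set is $\R$ or, in Section \ref{app:finite} only, a grid of size $\Delta\le\delta^3$. For the price set $\R$, read $\Delta$ as an arbitrary number in $(0,\delta^3]$. In either case $[z-\Delta,z)$ contains a price for each $z\in[w_0,y]$.

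Each Seller type has a \emph{scale}. A cell's weight $\omega_{ij}$ is that scale times the relative weight listed below. Her payoffs are computed with the relative weights, which does not affect her choices.

\subsection{A Finite Construction}\label{app:finite}
Set $x=y-\delta$, $\ell=\gamma(w)$, and $k=\gamma(x-\delta^7)=\E[c]+O(\delta)$. Define
\[
b=\frac{2q-w-\E[c]}{y-q},\qquad s=1+\frac{w-\ell}{q-w},\qquad \beta^*=\frac{(3+b)(q-w)}{w-\ell}.
\]
A \emph{staircase} is a list of $z_r$-buyers, $q=z_0<\dots<z_n=x$, with weights $h_r>0$ summing to $s$. When ties go to trade, the profit from it is
\[
f(p)=\sum_{r:\,z_r\ge p}h_r\,(p-\gamma(z_r)).
\]

\begin{lemma}\label{lem:stair}
There is a staircase with $f(p)<f(x)$ for all $p\ne x$ whose profit at each $p\in(q,x)$ is at least $f(x)-\min\{\delta^2,s(x-p)\}$, however ties are broken.
\end{lemma}
\begin{proof}
Take gaps of at most $\delta^2/(2s)$, and let $\eta=\delta^2/(2(y-w))$. Define weights downward from $r=n$ by
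\[
h_r\,(z_r-\gamma(z_r))=(z_{r+1}-z_r)\sum_{r'>r}h_{r'},
\]
normalized to sum to $s-\eta$. The resulting profit is the same at every $z_r$, and increases with slope at most $s$ between them. So on $[q,x]$ it is within $\delta^2/2$ of its maximum, however ties are broken. Now add $\eta$ to $h_n$. This makes $x$ the unique maximizer and widens the shortfall by at most $\delta^2/2$. Finally, the $x$-buyer alone yields $f(x)-h_n(x-p)$ at $p<x$.
\end{proof}

For $\beta\in\{0,\beta^*\}$, the cells are as follows. A cell of weight zero is omitted.
\begin{center}
\begin{tabular}{cccl}
type & scale & doubter (weight, value) & other buyers\\ \hline
$M$ & $1$ & $(1,\ x-\delta^7)$ & $y$-buyer, weight $b$; $w$-buyer, weight $\beta$\\
$L$ & $\delta^{1/2}$ & $(1,\ w)$ & the staircase of Lemma \ref{lem:stair}\\
$H$ & $\delta^2$ & $(\delta^3,\ y)$ & $x$-buyer, weight $1$
\end{tabular}
\end{center}
The doubter's cells thus have weights $1$, $\delta^{1/2}$, and $\delta^5$. Let $\alpha(p)$ be his acceptance probability.

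Let $u_M$ be $M$'s payoff minus $b(y-\E[c])$. Then
\begin{equation}\label{eq:uM}
u_M(p)=\begin{cases}u^*-(1+b+\beta)(w-p),&p<w,\\ (p-k)\alpha(p)-b(y-p),&w<p<y,\end{cases}
\end{equation}
where
\[
u^*=w-k-b(y-w)+\beta(w-\ell)=\begin{cases}-(2+b)(q-w)+O(\delta),&\beta=0,\\ q-w+O(\delta),&\beta=\beta^*.\end{cases}
\]
At $p=w$ the first line of \eqref{eq:uM} is an upper bound, attained if and only if all her buyers accept. At $p=y$ the second line is an upper bound, attained if and only if the $y$-buyer accepts. The definition of $b$ also gives
\begin{equation}\label{eq:b}
q-k-b(y-q)=-(q-w)+O(\delta)<0.
\end{equation}

\begin{lemma}\label{lem:core}
The following hold in every equilibrium.
\begin{enumerate}
\item[(a)] $H$ avoids $(w,x-\delta]$ and $(x,\infty)$.
\item[(b)] $M$ avoids $(w,q]$ and $(y,\infty)$. The doubter almost surely rejects offers above $x$.
\item[(c)] At $\sigma_M$-almost every $p\in(q,x]$, we have $\alpha(p)\ge b\delta/(2m_1)$, and $L$'s profit from the staircase is at least $f(x)-\delta^2$.
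\item[(d)] Suppose $\sigma_H((x-\delta,x])\ge1/2$ and $\sigma_L((w,\infty))=1$. Then $L$ has an optimal price $p>w$ with $\alpha(p)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) $H$ secures $x-\gamma(x)-\Delta$ by pricing just below $x$. The doubter adds at most $m_1\delta^3$ to her payoff at any price. So the listed prices are strictly worse.

(b) $M$ secures $u_M\ge-b\Delta$ by pricing just below $y$. Prices in $(w,q]$ are worse by \eqref{eq:b}, and prices above $y$ sell nothing. By (a), the doubter's offers above $x$ come from $M$ and $L$, whose values are below $x$.

(c) If $p\in(q,x]$ is optimal for $M$, then $(p-k)\alpha(p)\ge b(y-p)-b\Delta\ge b\delta/2$. This gives the first claim. For $p<x$, the second claim is Lemma \ref{lem:stair}.

Suppose $M$ posts $x$ with positive probability. Then $\alpha(x)>0$, so by (B2), $H$ also posts $x$ with positive probability. Since $H$ secures $x-\gamma(x)-\Delta$, the $x$-buyer rejects $x$ with probability $O(\delta^3)$. So the staircase yields $f(x)-O(\delta^3)$ at $x$.

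(d) I first show that $M$ has no optimal price in $(q,x-2\delta]$. Suppose $p_1$ is one. Take any price $p_2\in(x-\delta,x]$, and write $\alpha_r=\alpha(p_r)$ and $d=p_2-p_1\ge\delta$. By \eqref{eq:uM}, optimality of $p_1$ gives
\[
(p_2-k)(\alpha_1-\alpha_2)\ge d\,(b+\alpha_1).
\]
So $L$'s gain from the doubter when she switches from $p_2$ to $p_1$ is
\[
(p_2-\ell)(\alpha_1-\alpha_2)-d\alpha_1\ \ge\ d\,\frac{b(p_2-\ell)+\alpha_1(k-\ell)}{p_2-k}.
\]
We have $y-p_2\le2\delta\le q-\ell$. With \eqref{eq:b}, this gives $b(p_2-\ell)\ge b(y-q)\ge q-k$. The numerator is therefore at least $\min\{q-k,q-\ell\}\ge m_0$, and the gain is at least $\delta m_0/m_1$. Her loss on the staircase is at most $\delta^2$. So $L$ avoids $(x-\delta,x]$.

For the doubter, then, $\Sigma((x-\delta,x])\ge\delta^6/2-\delta^7>0$. By (B1), he accepts some price in that interval for sure. Type $M$ strictly prefers it to $p_1$, a contradiction.

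With (a) and (b), it follows that only $L$ can offer the doubter prices in $(w,x-2\delta]$. He almost surely rejects these. If (d) failed, $L$'s strategy would be concentrated on $B=\{p>x-2\delta:\alpha(p)>0\}$. But then
\[
\Sigma(B)\le2\delta+3\delta^6-\delta^{1/2}(x-2\delta-w)<0,
\]
contradicting (B2).
\end{proof}

\begin{proposition}\label{prop:finite}
Consider the structure above.
\begin{enumerate}
\item With price set $\R$, it uniquely implements a payoff pair. If $\beta=0$, that pair has $\pi_b=0$.
\item Let $\delta\to0$ and then $q\downarrow w$. Payoffs tend to $(0,w-\E[c])$ if $\beta=0$, and to $(y-w,w-\E[c])$ if $\beta=\beta^*$. The convergence is uniform over equilibria and over the allowed price sets. The structure is eventually $\varepsilon$-uninformative for each $\varepsilon>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: $M$'s price.} The bound in the proof of Lemma \ref{lem:core}(a) also excludes prices $p\le w$ for $H$. So she posts in $(x-\delta,x]$. Type $L$ secures $f(x)-s\Delta$, whereas a price $p\le w$ gives her at most
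\begin{equation}\label{eq:Llow}
w-\ell+f(w)=w-\ell+f(q)-s(q-w)<f(x)-(q-w).
\end{equation}
So she posts above $w$. By Lemma \ref{lem:core}(d), her equilibrium payoff is at most $f(x)$.

If $M$ used prices in $(q,x]$, then by Lemma \ref{lem:core}(c), $L$ could earn at least
\[
f(x)-\delta^2+m_0b\delta/(2m_1)>f(x).
\]
So by Lemma \ref{lem:core}(b), $M$ posts only prices $p\le w$, or prices in $(x,y]$ that the doubter rejects. The latter give $u_M\le-b(y-p)$. She secures both $-b\Delta$ and $u^*-(1+b+\beta)\Delta$. The sign of $u^*$ therefore decides the outcome:
\begin{itemize}
\item If $\beta=0$, she posts in $[y-\Delta,y]$. The doubter rejects, and the $y$-buyer accepts with probability $1-O(\Delta)$.
\item If $\beta=\beta^*$, she posts in $[w-\Delta,w]$. All her buyers accept with probability $1-O(\Delta)$.
\end{itemize}

\emph{Step 2: limits.} As $\delta\to0$ and then $q\downarrow w$, we have $\beta\to0$, $b\to(w-\E[c])/(y-w)$, and $\Lambda-(1+b)\to0$. So $M$'s cells with the doubter and the $y$-buyer have total probability tending to one. Their distributions tend to $\mu$ in total variation. The other cells and the residual contribute vanishing payoffs, since trade occurs only at prices in $[\uv-\Delta,\bar v]$. Part 2 now follows from Step 1 and $b(y-\E[c])/(1+b)\to w-\E[c]$.

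\emph{Step 3: uniqueness.} Let the price set be $\R$, so that $\Delta$ is arbitrarily small. Step 1 then determines $M$'s outcome exactly. It also shows that $L$ earns exactly $f(x)$.

Suppose $H$ has an optimal price $p\in(x-\delta,x)$. She secures $x-\gamma(x)$, so $m_1\delta^3\alpha(p)\ge x-p$. At that price $L$ would earn at least $m_0\alpha(p)+f(x)-s(x-p)>f(x)$, which is impossible. So $H$ posts $x$.

The doubter now almost surely rejects $L$'s offers other than $x$, and these yield less than $f(x)$. So $L$ posts $x$ too. The doubter rejects $x$ because $\delta^{1/2}(w-x)+\delta^6<0$. The $x$-buyer accepts $x$ because $L$ earns $f(x)$. The outcome is thus unique. If $\beta=0$, every trade takes place at Buyer's expected value, so $\pi_b=0$.

\emph{Step 4: existence.} Let $L$ and $H$ post $x$. Let $M$ post $y$ if $\beta=0$, and $w$ if $\beta=\beta^*$. Each $z$-buyer accepts if and only if $p\le z$. The doubter attributes off-path prices to $L$, and accepts if and only if $p\le w$. This is also optimal on path. Type $M$ is optimizing by \eqref{eq:uM} and the sign of $u^*$. Type $L$ is optimizing by Lemma \ref{lem:stair} and \eqref{eq:Llow}. Type $H$ is optimizing because a price $p\le w$ gives her at most $w-\gamma(x)+m_1\delta^3$, and $x$ is her best price above $w$.
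\end{proof}

\subsection{An Efficient Construction}
The price set is now $\R$. Take the structure with $\beta=\beta^*$. Add a \emph{second doubter}, with acceptance probability $\alpha'$, Seller types $Y_1,Y_2,\dots$, and the following cells.
\begin{center}
\begin{tabular}{cccc}
type $i$ & scale & second doubter (weight $\theta_i$, value) & weight on $w$-buyer\\ \hline
$L$ & $\delta^{1/2}$ & $(\delta^2,\ q)$ & $\beta_L$\\
$H$ & $\delta^2$ & $(\delta,\ w_0)$ & $\beta_H$\\
$Y_n$ & $2^{-n}\delta^2$ & $(\delta^2/n,\ q)$ & $1$
\end{tabular}
\end{center}
The second doubter's cells have weight $\delta^{5/2}$ with $L$, weight $\delta^3$ with $H$, and total weight at most $\delta^4$ with the $Y_n$.

For these types, let $a_i$ be the payoff from price $w$ when everyone but the second doubter accepts. Then $a_{Y_n}=w-\ell$. Choose $\beta_L$ and $\beta_H$ so that
\[
a_L=f(x)+\delta,\qquad a_H=x-\gamma(x)-\tfrac12\delta\,(w-\gamma(w_0)).
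\]
Both weights are positive and $O(1)$; for $\beta_L$, use \eqref{eq:Llow}. At $p<w$, type $i\neq M$ earns
\[
g_i(p)=a_i-A_i(w-p)+\theta_i(p-c_i)\alpha'(p).
\]
Here $1\le A_i=O(1)$ is the total weight of her other cells, and $c_i$ is her cost with the second doubter. At $p=w$ this is an upper bound, attained if the first doubter and the $w$-buyer accept.

Each $i\ne M$ secures $a_i$ by pricing just below $w$. Hence:
\begin{itemize}
\item[(E1)] An optimal price $p\le w$ of type $i\ne M$ satisfies $w-p\le m_1\theta_i$. In particular, $p>w_0$.
\item[(E2)] No price $p>w$ with $\alpha(p)=0$ is optimal for $L$, since it yields at most $f(x)+m_1\delta^2<a_L$.
\item[(E3)] Each $Y_n$ avoids $(w,\infty)$, where she earns at most $m_1\delta^2$.
\end{itemize}
Lemma \ref{lem:core} still holds, with the same proof. Indeed, $M$'s cells and the first doubter's cells are unchanged. The new cells yield nothing at prices above $q$. On $(w,q]$ they add only $O(\delta)$ to $H$'s payoff, which leaves it below $x-\gamma(x)-\Delta$.

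\begin{proposition}\label{prop:eff}
This structure uniquely implements a pair with $\pi_b+\pi_s=S$. As $\delta\to0$ and then $q\downarrow w$, the pair tends to $(y-w,w-\E[c])$, and the structure is eventually $\varepsilon$-uninformative for each $\varepsilon>0$.
\end{proposition}

\begin{proof}
Fix an equilibrium. Write $\Sigma$ and $\Sigma'$ for $\Sigma_j$ of the first and second doubter.

\emph{Step 1: $M$ posts $w$, and all her buyers accept.} She secures $u^*\ge(q-w)/2$, so it suffices to show that she avoids $(w,\infty)$. Suppose not. By Lemma \ref{lem:core}(b) and \eqref{eq:uM}, she uses prices $p\in(q,x]$ with $\alpha(p)\ge(q-w)/(2m_1)$. By Lemma \ref{lem:core}(c), $L$ can then earn at least
\[
f(x)-\delta^2+m_0(q-w)/(2m_1)>a_L+m_1\delta^2.
\]
So $L$ avoids $(-\infty,w]$.

Type $H$ secures $x-\gamma(x)>a_H$. By (E1), her optimal prices $p\le w$ therefore lie in
\[
B=\{p\in[w-m_1\delta,w]:\alpha'(p)>0\}.
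\]
By (B2),
\[
0\le\Sigma'(B)\le\delta^4(q-w_0)-\delta^3\sigma_H(B)\,(w-m_1\delta-w_0),
\]
so $\sigma_H(B)\le1/2$. By Lemma \ref{lem:core}(a), $\sigma_H((x-\delta,x])\ge1/2$. Now Lemma \ref{lem:core}(d) contradicts (E2).

\emph{Step 2: $H$ and $L$ avoid $(w,\infty)$.} Only $L$ can offer the first doubter a price in $(w,x-\delta]$. By (B2) and (E2), she avoids that interval. Applying (B2) to $\{p>x-\delta:\alpha(p)>0\}$ then gives
\[
0\le2\delta^6-\delta^{1/2}\sigma_L((w,\infty))\,(x-\delta-w).
\]
So by (E1), $L$ posts in $J=[w-m_1\delta^2,w]$ with probability at least $1/2$. Hence
\[
\Sigma'(J)\ge\tfrac12\delta^{5/2}(q-w)-\delta^3(w-w_0)>0.
\]
By (B1), the second doubter accepts some $p\in J$ for sure. That price gives $H$
\[
g_H(p)\ge x-\gamma(x)+\tfrac12\delta\,(w-\gamma(w_0))-O(\delta^2).
\]
This exceeds $x-\gamma(x)+m_1\delta^3$, the most she can earn in $(x-\delta,x]$. So by Lemma \ref{lem:core}(a), $H$ avoids $(w,\infty)$. Type $L$ is then alone above $w$. By (B2) and (E2), she avoids those prices too.

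\emph{Step 3: nobody posts below $w$.} For $w_0\le p<p'\le w$,
\[
g_i(p')-g_i(p)=\bigl(A_i+\theta_i\alpha'(p')\bigr)(p'-p)-\theta_i(p-c_i)\bigl(\alpha'(p)-\alpha'(p')\bigr).
\]
If $g_H(p')\ge g_H(p)$, then $\alpha'(p)-\alpha'(p')\le C(p'-p)/\delta$ for a constant $C$. The other types have $\theta_i\le\delta^2$. Therefore
\begin{equation}\label{eq:sc}
g_H(p')\ge g_H(p)\quad\Longrightarrow\quad g_i(p')>g_i(p)\ \text{ for } i\in\{L,Y_1,Y_2,\dots\}.
\end{equation}

Suppose that, for some $r<w$, some type posts prices $p\le r$ with positive probability. Every optimal price $p<w$ has $\alpha'(p)>0$, since otherwise $g_i(p)<a_i$. By (B2) and (E1), these offers cannot all come from $H$. So some $i\in\{L,Y_1,Y_2,\dots\}$ has an optimal price $p\le r$. By \eqref{eq:sc}, $H$ avoids $(r,w]$.

By (E1) and (E3), $Y_n$ posts in $(r,w]$ when $n$ is large. Hence $\Sigma'((r,w])>0$, and the second doubter accepts some $p'\in(r,w]$ for sure. Type $i$ strictly prefers $p'$ to $p$, a contradiction.

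Thus all types post $w$. Since $\Sigma'(\{w\})>0$, the second doubter accepts. All other buyers accept by Step 1 or because their value exceeds $w$. So every cell trades at $w$. The residual's surplus is also realized, so $\pi_b+\pi_s=S$. The new cells have total weight $O(\delta^{1/2})$, so the limits follow as in Proposition \ref{prop:finite}.

\emph{Step 4: existence.} Let all types post $w$, and let each $z$-buyer accept if and only if $p\le z$. Both doubters attribute other prices to $L$. The first accepts if and only if $p\le w$, and the second if and only if $p\le q$. No type gains by lowering her price. Raising it is unprofitable for $M$ because $u^*>0$, for $L$ by (E2), and for $Y_n$ by (E3). A higher price gives $H$ at most $x-\gamma(x)<g_H(w)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{app:main}
\begin{proof}
\emph{Part 1.} Suppose a public lottery, independent of $(v,c)$, selects one of finitely many information structures. An equilibrium of the combined structure is exactly an equilibrium of each component. So unique implementation extends to convex combinations of payoffs. The lottery also preserves finiteness, countability, and $\varepsilon$-uninformativeness.

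Choose $w$ with $\up<w-\E[c]<\pi_s$, and choose $w_0$ as in Appendix \ref{app:con}. No information uniquely implements $A$. Proposition \ref{prop:finite} with $\beta=0$ gives a pair $(0,\pi_0)$, and Proposition \ref{prop:eff} gives a pair $(S-\pi_1,\pi_1)$. For suitable $q$ and $\delta$, both structures are $\varepsilon$-uninformative and $\pi_0,\pi_1<\pi_s$. The convex hull of the three pairs contains the segment from $(0,\pi_s)$ to $(S-\pi_s,\pi_s)$, and hence the target.

If $\pi_b+\pi_s<S$, replace the third structure by the finite one with $\beta=\beta^*$. Its payoffs can be made arbitrarily close to $(y-w,w-\E[c])$, which lies on the efficient frontier below height $\pi_s$. So the convex hull still contains the target.

\emph{Part 2.} Take any information structure and an equilibrium with $\pi_s=\up$.

Suppose $\uv\le\E[c]$, so that $\up=0$. Let every Seller type post $\bar v+1$, and give Buyer his interim belief at that price. His strategy is unchanged, so Seller still cannot earn more than zero. This is an equilibrium with payoffs $F$.

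Suppose $\uv\ge\E[c]$. Let every type post $\uv$. Let Buyer hold his interim belief and accept at that price, and change nothing at other prices. Any payoff that Seller can now obtain could be approached in the original equilibrium, by replacing $\uv$ with a slightly lower price. So she cannot earn more than $\up=\uv-\E[c]$, which pooling attains. This is an equilibrium with payoffs $G$.

A uniquely implemented pair must therefore be $F$ in the first case and $G$ in the second. Since $F\ne G$, there is no such pair when $\uv=\E[c]$.
\end{proof}

\section{Proof of Theorem \ref{thm:grid}}\label{app:grid}
\begin{proof}
Take $w$ close to $\max\{\uv,\E[c]\}$. Proposition \ref{prop:finite}(2) gives $q$, $\delta$, and two finite structures. On every grid of size $\delta^3$, all their equilibrium payoffs are within $\varepsilon$ of $F$ and of $G$, respectively. Under no information, on a grid of size $\Delta$, Seller earns at least $S-\Delta$, so payoffs are within $2\Delta$ of $A$. Let $\Delta=\min\{\delta^3,\varepsilon/2\}$.

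Write $\pi$ as a convex combination of $A$, $F$, and $G$, and publicly randomize over the three structures with the same weights. The game is finite, so a sequential equilibrium exists. Each one satisfies Definition \ref{def:eq}, and so has payoffs within $\varepsilon$ of $\pi$.
\end{proof}

\section{Proof of Proposition \ref{prop:neg}}\label{app:neg}
\begin{proof}
Let $U$ be the set of pairs uniquely implemented by finite structures. It is convex, so it contains the interior of its closure $\overline U$. It suffices to show that $\Pset\subset\overline U$.

For a finite measure $\nu$, put $S_\nu=\int(v-c)\,d\nu$ and $r_\nu=\max\{\int(\uv-c)\,d\nu,0\}$. Let $T(\nu)$ be the convex hull of $(0,S_\nu)$, $(0,r_\nu)$, and $(S_\nu-r_\nu,r_\nu)$.

Proposition \ref{prop:finite} used $c\le v$ only to ensure that $\{v<w_0,\ c<w_0\}$ has positive probability. Condition \ref{cond} ensures this too, because $w_0>\max\{\uv,\E[c]\}\ge\max\{\uv,\underline c\}$. Consequently, if $\nu$ has the same support as $\mu$ and $S_\nu>0$, then in a market with measure $\nu$, finite structures uniquely implement a dense subset of $T(\nu)$.

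Take a wPBE with payoffs $(\pi_b,\pi_s)$. As before, $\pi_b\ge0$ and $\pi_s\ge\up$. If $S>0$ and $\pi_b+\pi_s\le S$, the pair is in $T(\mu)\subset\overline U$. If $S\le0$ and the pair is $(0,0)$, no information implements it.

In the remaining case, $\pi_b+\pi_s>\max\{S,0\}$. Split $\mu=\mu_1+\mu_0$ according to whether trade occurs. Then $S_{\mu_1}=\pi_b+\pi_s>0$ and $S_{\mu_0}<0$. Prices below $\uv$ are never optimal, so $\pi_s\ge r_{\mu_1}$. Hence the pair is in $T(\mu_1)$.

For small $\eta>0$, publicly split the market into $(1-\eta)\mu_0$ and $\nu_\eta=\mu_1+\eta\mu_0$. With no further information, the first part yields $(0,0)$ in every equilibrium. The second has the same support as $\mu$ and positive surplus. So $T(\nu_\eta)\subset\overline U$. Letting $\eta\to0$ gives $T(\mu_1)\subset\overline U$.
\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

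Bergemann, D., B. Brooks, and S. Morris (2015): ``The Limits of Price Discrimination,'' \emph{American Economic Review}, 105, 921--957.

Carroll, G. (2016): ``Informationally Robust Trade and Limits to Contagion,'' \emph{Journal of Economic Theory}, 166, 334--361.

Cho, I.-K. and D. Kreps (1987): ``Signaling Games and Stable Equilibria,'' \emph{Quarterly Journal of Economics}, 102, 179--221.

Du, S. (2018): ``Robust Mechanisms under Common Valuation,'' \emph{Econometrica}, 86, 1569--1588.

Durvasula, N. and T. Roughgarden (2026): ``The Price of Anarchy in Markets for Lemons,'' arXiv:2611.14858.

Fudenberg, D., D. Kreps, and D. Levine (1988): ``On the Robustness of Equilibrium Refinements,'' \emph{Journal of Economic Theory}, 44, 354--380.

Fudenberg, D. and J. Tirole (1991): ``Perfect Bayesian Equilibrium and Sequential Equilibrium,'' \emph{Journal of Economic Theory}, 53, 236--260.

Kajii, A. and S. Morris (1997): ``The Robustness of Equilibria to Incomplete Information,'' \emph{Econometrica}, 65, 1283--1309.

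Kartik, N. and W. Zhong (2026): ``Lemonade from Lemons: Information Design and Adverse Selection,'' \emph{Theoretical Economics}, 21, 281--324; arXiv:2305.02994.

Kreps, D. and R. Wilson (1982): ``Sequential Equilibria,'' \emph{Econometrica}, 50, 863--894.

Makris, M. and L. Renou (2023): ``Information Design in Multistage Games,'' \emph{Theoretical Economics}, 18, 1475--1509.

Mathevet, L., J. Perego, and I. Taneva (2020): ``On Information Design in Games,'' \emph{Journal of Political Economy}, 128, 1370--1404.

Morris, S., D. Oyama, and S. Takahashi (2024): ``Implementation via Information Design in Binary-Action Supermodular Games,'' \emph{Econometrica}, 92, 775--813.

Roesler, A.-K. and B. Szentes (2017): ``Buyer-Optimal Learning and Monopoly Pricing,'' \emph{American Economic Review}, 107, 2072--2080.

Rubinstein, A. (1989): ``The Electronic Mail Game: Strategic Behavior under `Almost Common Knowledge','' \emph{American Economic Review}, 79, 385--391.

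Weinstein, J. and M. Yildiz (2007): ``A Structure Theorem for Rationalizability with Application to Robust Predictions of Refinements,'' \emph{Econometrica}, 75, 365--400.

\endgroup
\end{document}
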